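\documentclass[10pt, oneside, reqno]{amsproc}
\usepackage{amsmath, amssymb, amsthm}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sign}{sign}
\newcommand{\M}{\mathbb{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fhi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{characterization}{Characterization Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}

\begin{document}

\title[Maximum degrees of Steiner minimal trees]{Maximum degrees of Steiner minimal trees in normed spaces with symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cieslik conjectured that a given point of a Steiner minimal tree in an $n$-dimensional normed space has degree at most $2^{n+1}-2$, and Morgan that a Steiner point has degree at most $2^n$.
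We show that all degrees are at most $(1+o(1))2^n$ if the norm is invariant under the permutations of some $L$ coordinates, where $L/\log^2 n\to\infty$.
Nothing is assumed about the other coordinates.
The bound is asymptotically sharp and gives Cieslik's conjecture for these norms.
For $1$-symmetric norms in large dimension we obtain the exact bound $2^n$, hence Morgan's conjecture.
We also construct a given point of degree $2^n+2$ in every dimension $n\geq2$.
\end{abstract}

\maketitle

\section{Introduction}
The number of edges that can meet at a point of a shortest network depends strongly on the norm.
It has been studied in combinatorial optimisation \cite{Cieslik, Cieslik2} and, as a question about singularities, in geometric measure theory \cite{Alfetal, LM, Morgan}.
The answer is known for planes \cite{SwaN}, and the sharp bound for differentiable norms in dimension $n$ is $n+1$ \cite{LM, Swalp}.
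Without differentiability the number can be exponential in $n$.

\smallskip
Let $\M^n=(\R^n,\norm{\cdot})$ be a normed space, or \emph{Minkowski space}.
A \emph{Steiner minimal tree} (SMT) of a finite set $N\subset\M^n$ is a tree of least total length whose vertex set contains $N$.
The elements of $N$ are its \emph{given points} and the other vertices its \emph{Steiner points}.
Write $d(\M^n)$ and $s(\M^n)$ for the largest degrees that a given point and a Steiner point, respectively, can have in an SMT in $\M^n$.
Then $s(\M^n)\leq d(\M^n)$, and both equal $2^n$ for $\ell_\infty^n$.
Let $\M_Z^n$ be the space with unit ball $\conv([0,1]^n\cup[-1,0]^n)$.

\begin{conjecture}[Cieslik \cite{Cieslik, Cieslik2}]
Every $\M^n$ satisfies $d(\M^n)\leq 2^{n+1}-2$.
\end{conjecture}

Cieslik expected equality for $\M_Z^n$, but Swanepoel \cite{Swalocal} found that $d(\M_Z^n)=\binom{n+2}{\lfloor(n+2)/2\rfloor}$.
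For arbitrary norms he proved $d(\M^n)=O(2^nn^2\log n)$ \cite{Swa}.
Our main result is that a small amount of symmetry brings the degree down to that of $\ell_\infty^n$, up to a lower order term.
Logarithms are to base $2$.

\begin{theorem}\label{main}
Let $n\geq2$ and $10^5\log^2n\leq L\leq n$.
If the norm of $\M^n$ is invariant under all permutations of the first $L$ coordinates, then
\[ s(\M^n)\leq d(\M^n)\leq\Bigl(1+\frac{2\cdot10^4\log^2n}{L}\Bigr)2^n<2^{n+1}-2.\]
\end{theorem}

This is proved in Section~\ref{permutations}.
For large $n$ the hypothesis holds for every norm that is a symmetric function of the coordinates, including that of $\M_Z^n$.
It also allows an arbitrary norm on the last $n-L$ coordinates.

A direct volume argument loses a factor that is polynomial in $n$.
To avoid this loss we use the symmetry to place the edge directions in many parallel sections of the unit ball.
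Savings in length that are made in different sections can be added up, so that even a polynomially small saving in each section is impossible.
A volume argument inside the sections then gives a bound of about $2^n$ or about $2^{n+1}$, depending on whether the sections are nearly degenerate.
The second case is the one that occurs in $\M_Z^n$, and we deal with it by means of chains of sets.

\bigskip
For Steiner points a stronger bound was proposed.

\begin{conjecture}[Morgan \cite{Morgan}]
Every $\M^n$ satisfies $s(\M^n)\leq 2^n$.
\end{conjecture}

A norm is \emph{$1$-symmetric} if it is invariant under all permutations and all sign changes of the coordinates.

\begin{theorem}\label{symmetric}
If $n$ is sufficiently large, then $s(\M^n)\leq d(\M^n)\leq2^n$ for every $1$-symmetric $\M^n$.
\end{theorem}

This is proved in Section~\ref{signs}.
Some restriction on $n$ is needed, since $\M_Z^3$ is $1$-symmetric in a suitable basis and $d(\M_Z^3)=10$.
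The closest earlier results for this class concern Hadwiger's illumination conjecture, which Tikhomirov \cite{Tikh} proved for $1$-symmetric bodies in large dimension; see also \cite{SV}.
We borrow from \cite{Tikh} the ordering of the coordinates of a norming functional, and the idea of sorting boundary points by their number of largest coordinates.
Those results do not bound degrees, because the bound of \cite{Swa} depends on the distances of the light sources as well as on their number.

For $n\geq7$ the largest degree recorded in \cite{Swalocal} is $2^n$.
In Section~\ref{example} we show that $\ell_\infty^n$ never maximises $d(\M^n)$ when $n\geq2$.

\begin{theorem}\label{lower}
Let $n\geq2$, and let $\M^n$ have unit ball $\conv([-1,1]^n\cup\{\pm2e_n\})$.
Then $d(\M^n)=2^n+2$.
\end{theorem}

This norm is $1$-symmetric in the first $n-1$ coordinates.
Thus the error term in Theorem~\ref{main} cannot be omitted, and the bound on $d(\M^n)$ in Theorem~\ref{symmetric} fails as soon as one coordinate is exempted.
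We do not decide either conjecture for arbitrary norms, as both of our upper bounds depend on the symmetry.
They do suggest the following.

\begin{conjecture}
If $n$ is sufficiently large, then $d(\M^n)\leq2^n+2$ for every $\M^n$.
\end{conjecture}

All three proofs rest on Swanepoel's characterization of vertex figures, which is recalled with our notation in Section~\ref{definitions}.

\section{Basic definitions}\label{definitions}
\subsection{Vectors and functionals}
Let $[n]=\{1,\dots,n\}$.
The coordinates of $x\in\R^n$ with respect to the standard basis $e_1,\dots,e_n$ are written $x(i)$, and for a linear functional $\fhi$ we put $\fhi(i)=\fhi(e_i)$.
The origin is $o$, and $\one_S=\sum_{i\in S}e_i$.
A \emph{sign vector on} $S\subseteq[n]$ has coordinates $\pm1$ on $S$ and $0$ elsewhere.
It is \emph{balanced} if its coordinates sum to $0$.

The unit balls of $\M^n$ and of its dual are $B$ and $B^\ast$.
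The set of \emph{norming functionals} of a unit vector $p$ is $\partial p=\{\fhi\in B^\ast:\fhi(p)=1\}$.
We define the \emph{gain} of $p$ at a point $u$ by
\[ g_p(u)=\min\{\fhi(u):\fhi\in\partial p\}.\]
This is the rate at which the segment $op$ gets shorter when its endpoint $o$ moves with velocity $u$.

\subsection{Vertex figures}
A finite set $P$ of unit vectors is a \emph{vertex figure} if the star that joins $o$ to the points of $P$ is an SMT of $P\cup\{o\}$.
Only the directions of the edges at a vertex of an SMT matter, so $d(\M^n)$ is the largest size of a vertex figure.

The \emph{reduced sum} of $C,D\subseteq B^\ast$ is $C\boxplus D=(C+D)\cap B^\ast$.
A \emph{parenthesization} of a family of subsets of $B^\ast$ is the result of combining all its members by $\boxplus$, in any order and with any bracketing.

\begin{characterization}[Swanepoel {\cite[\S4.2]{Swalocal}}]
A non-empty finite set $P$ of unit vectors is a vertex figure if and only if every parenthesization of the family $(\partial p)_{p\in P}$ is non-empty.
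\end{characterization}

\section{Two lemmas on norming functionals}\label{lemmas}
A family of sets is \emph{laminar} if any two of its members are nested or disjoint.

\begin{lemma}\label{laminar}
Let $\mathcal I$ be a laminar family of subsets of a vertex figure $P$.
Then there are $\fhi_p\in\partial p$, $p\in P$, such that $\sum_{p\in I}\fhi_p\in B^\ast$ for all $I\in\mathcal I$.
\end{lemma}
\begin{proof}
There is a parenthesization in which each non-empty $I\in\mathcal I$ is the index set of a subexpression.
Take an element of it, and decompose this element according to the definition of $\boxplus$.
\end{proof}

With $\mathcal I=\{I\}$ we obtain the inequality that underlies \cite{Swa}:
\begin{equation}\label{gain}
\sum_{p\in I}g_p(u)\leq\norm{u}\quad\text{for all $I\subseteq P$ and $u\in\M^n$.}
\end{equation}
Since $g_q(q)=1$, it follows that
\begin{equation}\label{pair}
g_p(q)\leq0\quad\text{for distinct $p,q\in P$.}
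\end{equation}

The next lemma is a form of the volume argument of Danzer and Gr\"unbaum \cite{DG}; compare also Nasz\'odi's bound for fractional illumination \cite{Naszodi}.
Throughout the paper, $\eta=n^{-2}$.

\begin{lemma}\label{average}
Let $K=-K$ be a non-empty compact convex set of dimension at most $k$.
Let $A$ be a finite set of unit vectors, each written as $p=y_p+h_p+r_p$ with $y_p\in K$ and $K+h_p\subseteq B$.
Then there is a point $u$ with $\norm{u}\leq2$ such that at least $(1-1/n)2^{-k}|A|$ of the points $p\in A$ satisfy
\[ \fhi(u)\geq\eta\bigl(1-\fhi(h_p)\bigr)-\fhi(r_p)\quad\text{for all }\fhi\in\partial p.\]
\end{lemma}
\begin{proof}
We may assume $A\neq\emptyset$.
By symmetry $K\pm h_p\subseteq B$, so $K\subseteq B$.
Each set $y_p-(1-\eta)K$ lies in $2K$, and occupies a proportion $((1-\eta)/2)^{\dim K}\geq(1-1/n)2^{-k}$ of its volume in the span of $K$.
Hence some $u\in2K$ lies in at least this proportion of the sets.
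If $u=y_p-(1-\eta)x$ with $x\in K$, and $\fhi\in\partial p$, then $\fhi(y_p)=1-\fhi(h_p)-\fhi(r_p)$ and $\fhi(x)\leq1-\fhi(h_p)$.
The inequality follows.
\end{proof}

\section{Using parallel sections to prove Theorem~\ref{main}}\label{permutations}
Let $\M^n$ be as in Theorem~\ref{main}, and let $P$ be a vertex figure.
The hypothesis on $L$ forces $n>2^{25}$.
We fix
\[ m=\lceil40\log n\rceil,\quad \beta=\binom{2m}{m},\quad \theta=\frac{10^4\log^2n}{L},\quad \gamma=n^{-3},\quad \delta=n^{-10}.\]
Then $1000\leq m\leq41\log n$, $\beta\geq2^m\geq n^{40}$ and $10^4/n\leq\theta\leq1/10$.
We have to show that $|P|\leq(1+2\theta)2^n$.

\subsection{Consequences of the symmetry}
Scale the norm so that $\norm{e_i-e_j}=1$ for distinct $i,j\in[L]$.
If $p'$ is obtained from $p\in B$ by interchanging the coordinates $i,j\in[L]$, then $p'\in B$ and $p-p'=(p(i)-p(j))(e_i-e_j)$.
Therefore $|p(i)-p(j)|\leq2$.
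If $p$ is a unit vector and $\fhi\in\partial p$, then $\fhi(p-p')\geq0$, so
\begin{equation}\label{order}
p(i)>p(j)\implies\fhi(i)\geq\fhi(j).
\end{equation}

For a non-empty $D\subseteq[L]$, let $W_D$ be the space of vectors whose coordinates in $D$ are all equal.
It has dimension $n-|D|+1$.
Let $H_D$ be the space of vectors that are supported on $D$ and have coordinate sum $0$.
The projection $\pi_D:\R^n\to W_D$ replaces the coordinates in $D$ by their mean.
It is an average of permutations, hence $\pi_D(B)\subseteq B$.
Put
\[\omega_D(\fhi)=\max_{i\in D}\fhi(i)-\min_{i\in D}\fhi(i).\]
Any $x\in H_D$ is a non-negative combination of vectors $e_i-e_j$, $i,j\in D$, with total weight $\frac12\norm{x}_1$.
Thus
\begin{equation}\label{H}
\norm{x}\leq\tfrac12\norm{x}_1\quad\text{and}\quad|\fhi(x)|\leq\tfrac12\norm{x}_1\,\omega_D(\fhi)\quad\text{for all }x\in H_D,
\end{equation}
and in particular
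\begin{equation}\label{residual}
|\fhi(p-\pi_Dp)|\leq L\,\omega_D(\fhi)\quad\text{for all }p\in B.
\end{equation}
The following vector will absorb this error.

\begin{lemma}\label{absorb}
Let $V\subset D\subseteq[L]$, $i\in V$ and $j\in D\setminus V$, and put
\[ z=\sum_{l\in V}(e_l-e_j)+\sum_{l\in D\setminus V}(e_i-e_l).\]
Then $\norm{z}\leq L$.
If a unit vector $p$ satisfies $p(l)>p(j)$ for all $l\in V$ and $p(l)<p(i)$ for all $l\in D\setminus V$, then $\fhi(z)\geq\omega_D(\fhi)$ for all $\fhi\in\partial p$.
\end{lemma}
\begin{proof}
The first statement is the triangle inequality.
By \eqref{order}, $\fhi$ is non-negative on each term of $z$.
In particular $\fhi(i)\geq\fhi(j)$, the largest $\fhi(l)$, $l\in D$, occurs at some $l_1\in V$, and the smallest at some $l_2\in D\setminus V$.
Hence $\fhi(z)\geq\fhi(l_1)-\fhi(j)+\fhi(i)-\fhi(l_2)\geq\omega_D(\fhi)$.
\end{proof}

\subsection{Typical points}
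If $p$ is not constant on $[L]$, let $T^+(p)$ and $T^-(p)$ be the sets of $l\in[L]$ at which $p(l)$ is largest and smallest, respectively.
Let $2a(p)$ be the difference between these two values, and let $\mu(p)=L-|T^+(p)|-|T^-(p)|$.
We call such a $p$ \emph{typical} if
\[ \mu(p)\leq8\log n\quad\text{and}\quad\bigl||T^+(p)|-L/2\bigr|\leq2\sqrt{L\log n}.\]

\begin{lemma}\label{typical}
At most $7\cdot2^n/n^2$ points of $P$ are not typical.
\end{lemma}
\begin{proof}
We apply Lemma~\ref{average} to various $A\subseteq P$, with $K=B\cap W_{[L]}$, $y_p=\pi_{[L]}p$, $h_p=o$ and $r_p=p-y_p$.
If $A$ consists of the points that are constant on $[L]$, then $r_p=o$, and \eqref{gain} gives $|A|\leq8n^22^{n-L}\leq2^n/n^2$.

Next fix $V\subset[L]$, $i\in V$ and $j\in[L]\setminus V$.
Let $A$ consist of the points with $i\in T^+(p)\subseteq V$ and $j\in T^-(p)\subseteq[L]\setminus V$, and take $z$ from Lemma~\ref{absorb} with $D=[L]$.
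By \eqref{residual}, the points selected by Lemma~\ref{average} satisfy $g_p(u+Lz)\geq\eta$.
Hence $|A|\leq4n^2(2+L^2)2^{n-L}$ by \eqref{gain}.
There are at most $L^2/4$ choices of $(i,j)$.
So for each $V$, at most $2n^62^{n-L}$ points of $P$ satisfy
\[T^+(p)\subseteq V\subseteq[L]\setminus T^-(p).\]

A given $p$ satisfies this for $2^{\mu(p)}$ sets $V$.
Therefore at most $2\cdot2^n/n^2$ points have $\mu(p)>8\log n$.
By Hoeffding's inequality, at most $2n^{-8}2^L$ sets $V$ have $\bigl||V|-L/2\bigr|>2\sqrt{L\log n}$.
Thus $T^+(p)$ is such a set for at most $4\cdot2^n/n^2$ points.
\end{proof}

A set $S\subseteq[L]$ of size $2m$ \emph{bisects} $p$ if it has $m$ elements in each of $T^+(p)$ and $T^-(p)$.
In that case
\[ p=\pi_Sp+a(p)v_p\]
for a balanced sign vector $v_p$ on $S$.

\begin{lemma}\label{bisect}
For any finite set $A$ of typical points, some $S$ bisects at least $(1-\theta)\beta4^{-m}|A|$ of them.
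\end{lemma}
\begin{proof}
Let $p$ be typical and $t^\pm=|T^\pm(p)|$.
Then $t^\pm>m+\mu(p)$ and
\[(t^+-m)(t^--m)\geq\Bigl(\frac L2-m-\mu(p)\Bigr)^2-4L\log n\geq\frac{L^2}{4}\Bigl(1-\frac{212\log n}{L}\Bigr).\]
A uniformly random $S$ therefore bisects $p$ with probability
\[\binom{t^+}{m}\binom{t^-}{m}\Big/\binom{L}{2m}\geq\beta\Bigl(\frac{(t^+-m)(t^--m)}{L^2}\Bigr)^m\geq(1-\theta)\beta4^{-m}.\qedhere\]
\end{proof}

\subsection{The sections}
Let $S\subseteq[L]$ have size $2m$, and let $v$ be a balanced sign vector on $S$.
The number $a^\ast=1/\norm{v}$ does not depend on $S$ or $v$, and $a^\ast\leq1$ because $a^\ast v\in B$.
For $0\leq a\leq a^\ast$ put
\[ K_a=\{y\in W_S:y+av\in B\}.\]
The permutations of $S$ fix $W_S$ pointwise and act transitively on the $\beta$ balanced sign vectors.
Hence $K_a$ does not depend on $v$, and $B$ has $\beta$ parallel sections $K_a+av$.
Replacing $v$ by $-v$, we see that $K_a=-K_a$ and that $K_a$ decreases as $a$ increases.

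If $S$ bisects a unit vector $p$, then $\pi_Sp\pm a(p)v_p\in B$.
It follows that $a(p)\leq a^\ast$ for every typical $p\in P$.
Put $b=(1-\delta)a^\ast$, and let $G$ be the set of typical $p\in P$ with $a(p)\geq b$.

\begin{lemma}\label{good}
$|P\setminus G|\leq8\cdot2^n/n^2$.
\end{lemma}
\begin{proof}
Let $A$ be the set of typical points of $P\setminus G$, and choose $S$ by Lemma~\ref{bisect}.
Put $\rho=\eta\delta/2$.
Divide the bisected points of $A$ into $1/\rho$ classes by rounding $a(p)$ down to a multiple $a$ of $\rho a^\ast$.
To each class apply Lemma~\ref{average} with $K=K_a$, $y_p=\pi_Sp$ and $h_p=av_p$.
Since $\norm{h_p}\leq1-\delta$ and $\norm{r_p}\leq\rho$, the selected points have $g_p(u)\geq\eta\delta-\rho=\rho$.
By \eqref{gain}, the class has at most $8\cdot2^{n-2m}/\rho$ points.
Hence $(1-\theta)\beta|A|\leq32n^{24}2^n$, which gives $|A|\leq2^n/n^2$.
Now use Lemma~\ref{typical}.
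\end{proof}

We say that the sections are \emph{thick} if $\gamma(B\cap W_S)\subseteq K_b$, and \emph{thin} otherwise.
This does not depend on $S$.
They are thin for $\ell_\infty^n$ and thick for $\M_Z^n$.

\subsection{Thin sections}
\begin{proposition}\label{thin}
If the sections are thin, then $|P|\leq(1+2\theta)2^n$.
\end{proposition}
\begin{proof}
Choose $S$ by applying Lemma~\ref{bisect} to $G$, and let $A$ be the set of bisected points of $G$.
Some point of $W_S$ of norm at most $\gamma$ can be separated from $K_b$.
This gives a functional $f$ of norm $1$ on $W_S$ with $|f|\leq\gamma$ on $K_b$.
Take a unit vector $x_0\in W_S$ with $f(x_0)=1$, and define
\[ \tau(y)=\frac{y-f(y)x_0}{1+\gamma},\qquad K=\tau(K_b),\qquad y_p=\tau(\pi_Sp),\qquad h_p=\frac{bv_p}{1+\gamma}.\]
Then $y_p\in K$ and $K+h_p\subseteq B$.
As $K\subseteq\ker f$, we have $\dim K\leq n-2m$.
Also,
\[ p-(1+\gamma)(y_p+h_p)=(a(p)-b)v_p+f(\pi_Sp)x_0\]
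has norm at most $\delta+\gamma$, so $r_p=p-y_p-h_p$ has norm at most $3\gamma$.

By Lemma~\ref{average} there is a point $u$ with $\norm{u}\leq2$, and at least
\[(1-1/n)2^{2m-n}|A|\geq(1-1/n)(1-\theta)\beta2^{-n}|G|\]
points $p\in A$ such that $\fhi(u)\geq\eta(1-\fhi(h_p))-3\gamma$ for all $\fhi\in\partial p$.
All but at most $\beta$ of these points can be arranged in disjoint pairs $\{p,q\}$ with $v_p=v_q$.
Apply Lemma~\ref{laminar} to the family consisting of the pairs and their union.
For each pair we have $h_p=h_q\in B$ and $\fhi_p+\fhi_q\in B^\ast$, whence
\[(\fhi_p+\fhi_q)(u)\geq\eta\bigl(2-(\fhi_p+\fhi_q)(h_p)\bigr)-6\gamma\geq\eta-6\gamma\geq\eta/2.\]
The sum over all pairs is at most $\norm{u}\leq2$, so there are at most $4n^2$ pairs.
Therefore
\[(1-1/n)(1-\theta)\beta2^{-n}|G|\leq\beta+8n^2.\]
Since $\beta\geq n^{40}$ and $10^4/n\leq\theta\leq1/10$, the proposition follows from Lemma~\ref{good}.
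\end{proof}

\subsection{Thick sections}
In $\M_Z^n$, three vertices of the unit ball that correspond to a chain of sets cannot belong to one vertex figure \cite[\S5]{Swalocal}.
We show that thick sections force the same obstruction to appear.

\begin{proposition}\label{thick}
If the sections are thick, then $|P|<2^n$.
\end{proposition}
\begin{proof}
Suppose that $|P|\geq2^n$.
If $p$ is typical, a random $R\subseteq[L]$ of size $m$ lies in $T^+(p)\cup T^-(p)$ with probability at least $1-8m\log n/L>0.99$.
By Lemma~\ref{good} we may fix $R$ so that this happens for at least $0.98\cdot2^n$ points of $G$.
Put $D=[L]\setminus R$.
Among these points there is a set $A$ of size at least $0.98\cdot2^{n-L+m}$ on which $V=T^+(p)\cap D$ is constant.
Since $|T^\pm(p)|>m$, we can choose $i\in V$ and $j\in D\setminus V$.
Lemma~\ref{absorb} then applies to all $p\in A$ with the same $z$.

For $w$ supported on $R$, define
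\[ h(w)=b\Bigl(w-\frac{\sum_{l\in R}w(l)}{|D|}\one_D\Bigr)\in H_{[L]}.\]
This is linear in $w$.
For $p\in A$, let $w_p$ be the sign vector on $R$ that equals $\pm1$ on $R\cap T^\pm(p)$, and put
\[ y_p=\pi_Dp-\frac{a(p)}{b}h(w_p)\in W_R\cap W_D,\qquad K=\conv\{\pm y_p:p\in A\}.\]
Then $\dim K\leq n-L+2$.

\begin{claim}\label{c1}
$K+h(w)\subseteq B$ for every sign vector $w$ on $R$.
In particular, $h(w)\in B$.
\end{claim}
Indeed, since $|T^\pm(p)|>m$, some permutation $p'$ of the first $L$ coordinates of $p$ has the largest value wherever $w$ is $1$, and the smallest value wherever $w$ is $-1$.
The vectors $\pi_Dp'$ and $y_p+(a(p)/b)h(w)$ agree outside $D$, are constant on $D$, and have the same coordinate sum.
So they are equal, and the second one lies in $B$.
The same holds for $-w$.
As $a(p)\geq b$, convexity gives $y_p\pm h(w)\in B$, and Claim~\ref{c1} follows.

\begin{claim}\label{c2}
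There are sign vectors $w_1\leq w_2\leq w_3$ on $R$ \textup(ordered coordinatewise\textup) and $\fhi_1,\fhi_2,\fhi_3\in B^\ast$ such that $\fhi_1+\fhi_3\in B^\ast$, $\fhi_1+\fhi_2+\fhi_3\in B^\ast$, and
\[\fhi_k(h(w_k))\geq1-7n^{-8},\qquad\omega_D(\fhi_k)\leq7n^{-10}\qquad(k=1,2,3).\]
\end{claim}
To see this, apply Lemma~\ref{average} with $h_p=h(w_p)$ and
\[r_p=(a(p)/b-1)h(w_p)+(p-\pi_Dp).\]
By Claim~\ref{c1} and \eqref{residual}, $\fhi(r_p)\leq2\delta+L\omega_D(\fhi)$ for $\fhi\in B^\ast$.
Put $u'=u+(L+1)z$.
Then $\norm{u'}\leq2n^2$, and at least $0.24\cdot2^m$ points $p\in A$ satisfy
\begin{equation}\label{root}
\fhi(u')+2\delta\geq\eta\bigl(1-\fhi(h(w_p))\bigr)+\omega_D(\fhi)\quad\text{for all }\fhi\in\partial p.
\end{equation}

The sign vectors on $R$ can be partitioned into $\binom{m}{\lfloor m/2\rfloor}\leq2^m/\sqrt m\leq0.032\cdot2^m$ chains \cite{Anderson}.
Discarding at most two points for each chain, we arrange the points that satisfy \eqref{root} in $t\geq2^m/20$ disjoint triples $p_1,p_2,p_3$ with $w_{p_1}\leq w_{p_2}\leq w_{p_3}$.
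Apply Lemma~\ref{laminar} to the family consisting of the pairs $\{p_1,p_3\}$, the triples, and the union of the triples.
Sum \eqref{root} over all $3t$ points, with $\fhi=\fhi_p$.
The left-hand sides add up to at most $2n^2+6\delta t\leq7\delta t$.
So for some triple the three right-hand sides add up to at most $7\delta$.
Both terms on the right of \eqref{root} are non-negative, and Claim~\ref{c2} follows.

\begin{claim}\label{c3}
$|\fhi_k(h(\one_R))|\leq n^{-4}$ for $k=1,2,3$.
\end{claim}
This is where thickness is used.
Choose $S$ of size $2m$ with $R\subset S\subset[L]$, choose $l\in[L]\setminus S$, and extend $w_k$ to a balanced sign vector $v$ on $S$.
The vector $bv-h(w_k)$ lies in $H_D$ and has $\ell_1$-norm at most $2m$.
By \eqref{H} and Claim~\ref{c2}, $\fhi_k(bv)\geq1-8n^{-8}$.
The vector $y=b(\one_S-2me_l)$ lies in $W_S\cap H_{[L]}$, and $\norm{y}\leq2m$ by \eqref{H}.
Since the sections are thick, $bv\pm\gamma y/(2m)\in B$.
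Hence $|\fhi_k(y)|\leq16mn^{-5}$.
Finally, $y-h(\one_R)$ lies in $H_D$ and has $\ell_1$-norm at most $4m$.
Therefore $|\fhi_k(h(\one_R))|\leq16mn^{-5}+14mn^{-10}\leq n^{-4}$, which is Claim~\ref{c3}.

\smallskip
Write $\psi_k=\fhi_k\circ h$.
Because $w_1\leq w_2\leq w_3$, both $w_0=\one_R+w_1-w_3$ and $w_4=w_1+w_3-w_2$ are sign vectors on $R$.
The three claims give
\begin{align*}
\psi_1(w_3)&=\psi_1(w_1)+\psi_1(\one_R)-\psi_1(w_0)\geq-2n^{-4},\\
\psi_3(w_1)&=\psi_3(w_3)-\psi_3(\one_R)+\psi_3(w_0)\geq-2n^{-4}.
\end{align*}
Consequently
\[(\psi_1+\psi_3)(w_2+w_4)=(\psi_1+\psi_3)(w_1+w_3)\geq2-6n^{-4}.\]
On the other hand, Claims~\ref{c1} and \ref{c2} give $(\psi_1+\psi_3)(w_4)\leq1$ and $(\psi_1+\psi_3)(w_2)\leq1-\psi_2(w_2)\leq n^{-4}$.
This is a contradiction.
\end{proof}

Propositions~\ref{thin} and \ref{thick} together prove Theorem~\ref{main}.

\section{The exact bound for $1$-symmetric norms}\label{signs}
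In this section $\M^n$ is $1$-symmetric and $n$ exceeds a suitable absolute constant.
We now scale the norm so that the elements of $C=\{\pm1\}^n$, which we call \emph{vertices}, are unit vectors.
Then $\norm{\fhi}_1\leq1$ for $\fhi\in B^\ast$.
Changing signs and averaging the coordinates shows that $\norm{p}_1\leq n$ for $p\in B$.
If $\fhi\in\partial p$, then as in \eqref{order},
\begin{equation}\label{signedorder}
\fhi(i)p(i)\geq0,\qquad\text{and}\qquad|p(i)|>|p(j)|\implies|\fhi(i)|\geq|\fhi(j)|
\end{equation}
(see \cite[\S2]{Tikh}).
A vertex $v$ is \emph{conformal} to $p$ if $v(i)p(i)\geq0$ for all $i$.
The sum of the $|\fhi(i)|$ over the support of $p$ is at least $1/\norm{p}_\infty$, so
\begin{equation}\label{conformal}
g_p(v)\geq2/\norm{p}_\infty-1\quad\text{if $v$ is conformal to $p$.}
\end{equation}
Let $t(p)$ be the number of coordinates of $p$ of largest absolute value.

\begin{lemma}\label{top}
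For any $\tau\geq0$, a vertex figure has at most $2n^32^\tau$ points with $t(p)\leq\tau$.
\end{lemma}
\begin{proof}
Let $T$ be the set of coordinates where $|p(l)|$ is largest.
Say that $(v,i)\in C\times[n]$ serves $p$ if $i\in T$ and $v$ has the sign of $p$ on $T$.
Then for $u=v+nv(i)e_i$ and $\fhi\in\partial p$, \eqref{signedorder} gives
\[\fhi(u)\geq n|\fhi(i)|-\sum_{l\notin T}|\fhi(l)|+\sum_{l\in T}|\fhi(l)|\geq\norm{\fhi}_\infty\geq1/n.\]
By \eqref{gain}, each of the $n2^n$ pairs serves at most $n(n+1)$ points.
Each $p$ is served by at least $2^{n-t(p)}$ pairs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{symmetric}]
Suppose that $P$ is a vertex figure with $|P|>2^n$.
Let $M=C\setminus P$ be the set of missing vertices and let $Q=P\setminus C$.
Then $|Q|>|M|$, and $t(p)<n$ for $p\in Q$.
Say that $p\in Q$ \emph{owns} a vertex $v$ if $g_p(v)>1/2$.
By \eqref{gain} no vertex has two owners, and by \eqref{pair} every owned vertex lies in $M$.

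If $p\in Q$ has $t(p)\geq0.9n$, then $\norm{p}_\infty\leq10/9$, so $g_p(v)\geq0.8$ for a conformal $v$.
Changing the sign of $v$ at a coordinate where $|p(l)|$ is not largest lowers the gain by at most $2/t(p)$.
Thus $p$ owns two vertices.
By Lemma~\ref{top}, $|M|<|Q|\leq|M|/2+2n^32^{0.9n}$, whence $|M|<2^{n-3}$.
It follows that $P$ contains all eight vertices of some face of the cube parallel to $e_1,e_2,e_3$.

At the centre of this face each of the eight vertices has gain at least $1-\norm{e_1+e_2+e_3}$.
By \eqref{gain}, $\norm{e_1+e_2+e_3}\geq7/8$.
Therefore
\begin{equation}\label{third}
\text{each $p\in B$ has at most two coordinates with $|p(l)|>8/7$.}
\end{equation}
Applying \eqref{pair} to an edge of the face, we find $\fhi\in B^\ast$ with $\norm{\fhi}_1=1$ and $|\fhi(1)|\geq1/2$.
After changing signs and averaging, we may assume that its coordinates are non-negative and that the last $n-1$ of them are equal.
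This functional shows that $\norm{p}_\infty\leq2$ for all $p\in B$, with equality only if $p=\pm2e_i$ for some $i$.
We call such points \emph{spikes}.

For $p\in Q$ let $J(p)$ be the set of coordinates where $|p(l)|$ is smallest, and put $k(p)=n-|J(p)|$.
Then $k(p)\geq t(p)$, and $|p(l)|\leq1$ on $J(p)$.

\begin{claim}\label{c4}
Let $p\in Q$ not be a spike, and let $E\subseteq J(p)$ with $|E|\leq k(p)/6$.
Then $p$ owns every vertex $v$ such that $v(l)p(l)>0$ for all $l\notin E$.
\end{claim}
For $\fhi\in\partial p$ we have
\[2\fhi(v)-1=\fhi(2v-p)\geq\sum_{l\notin E}|\fhi(l)|\,(2-|p(l)|)-3\sum_{l\in E}|\fhi(l)|.\]
If $\fhi$ vanishes on $E$, this is positive because $\norm{p}_\infty<2$.
Otherwise $k=k(p)\geq6$, and by \eqref{signedorder} and \eqref{third} it is at least $\bigl(\frac67(k-2)-\frac k2\bigr)\max_{l\in E}|\fhi(l)|>0$.
This proves Claim~\ref{c4}.

A point $p\in Q$ that is not a spike is now of one of three types.
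\begin{itemize}
\item[(a)] It has no zero coordinate and $k(p)\leq5$. Then it owns $\sign p$.
\item[(b)] It has at most $n/7$ zero coordinates and $k(p)\geq6$. Then it owns two adjacent vertices: in Claim~\ref{c4} take $E$ to be the set of zero coordinates, or a single element of $J(p)$ if there are none.
\item[(c)] It has more than $n/7$ zero coordinates. By \eqref{conformal} it has positive gain at more than $2^{n/7}$ vertices, and by \eqref{third} it owns them if $t(p)\geq3$.
\end{itemize}
Hence every $p\in Q$ with $t(p)\geq6$ owns two vertices, and Lemma~\ref{top} now gives
\[|M|<128n^3.\]
By \eqref{pair}, type (c) therefore does not occur.
Since $|Q|>|M|$, some point of $Q$ owns no vertex.
This point is a spike, say $w=2e_1$.
It follows that $\norm{\fhi}_\infty\leq1/2$ for all $\fhi\in B^\ast$.

\begin{claim}\label{c5}
$M$ meets every facet of the cube.
\end{claim}
The argument is the same for all facets, so suppose that $P$ contains all vertices with $v(1)=1$.
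For each sign vector $\sigma$ on $[k]$ with $\sigma(1)=1$, $1\leq k\leq n$, consider the set of vertices that agree with $\sigma$ on $[k]$.
These sets form a laminar family.
Let $\psi_\sigma\in B^\ast$ be the corresponding sums from Lemma~\ref{laminar}.
We show that $\psi_\sigma(\sigma)\geq1$ by downward induction on $k$, the case $k=n$ being clear.
We have $\psi_\sigma=\psi_{\sigma+e_{k+1}}+\psi_{\sigma-e_{k+1}}$, and each summand has value at least $1-1/2$ at $\sigma$, which completes the induction.
For $k=1$ we obtain $\psi_{e_1}(e_1)\geq1$, contradicting $\norm{\psi_{e_1}}_\infty\leq1/2$.

\begin{claim}\label{c6}
Let $p\in Q\setminus\{w\}$ with $k(p)\leq5$.
If $v\in P\cap C$ has $v(1)=1$ and $v(l)p(l)>0$ for all $l\notin J(p)$, then $g_p(v)<0$.
\end{claim}
Suppose that $g_p(v)\geq0$.
Let $I=\{1\}\cup([n]\setminus J(p))$, and let $x$ be the sign vector on $I$ that agrees with $v$ there.
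As $|I|\leq6$ and $|M|<128n^3$, there are two further vertices $v',v''\in P$ that agree with $v$ on $I$.
Apply Lemma~\ref{laminar} to
\[\{p,v\},\quad\{w,v'\},\quad\{p,v,w,v'\},\quad\{p,v,w,v',v''\},\]
and put $\psi=\fhi_p+\fhi_v$ and $\psi'=\fhi_w+\fhi_{v'}$.
Since $g_p(v)\geq0$, we have $\psi\in\partial v$.
Since $g_w(v')\geq0$ by \eqref{conformal}, also $\psi'\in\partial v'$.
By \eqref{signedorder}, $\psi'(x)\geq\psi'(1)\geq\fhi_w(1)=1/2$.
Similarly $\psi(x)\geq\norm{\fhi_p}_\infty>0$, because $|\fhi_p(l)|$ attains its maximum outside $J(p)$.
Now $2x-v''$ is a vertex and $\psi+\psi'\in B^\ast$, so
\[(\psi+\psi')(v'')\geq2(\psi+\psi')(x)-1>0.\]
This contradicts $\psi+\psi'+\fhi_{v''}\in B^\ast$, and proves Claim~\ref{c6}.

\smallskip
A spike has non-negative gain at all conformal vertices.
By Claim~\ref{c6}, the only other spike that $P$ can contain is $-w$.
Let $\nu\in\{1,2\}$ be the number of spikes in $P$, and $\lambda$ the number of points of type (b).
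Remove from $M$ the vertices $\sign p$ with $p$ of type (a), and call the remaining set $M_0$.
From $|Q|>|M|$ we obtain $\nu+\lambda>|M_0|\geq2\lambda$.
Hence $M_0=\emptyset$ if $\nu=1$, and $M_0$ lies in an edge of the cube if $\nu=2$.

Let $U=\{v\in M\setminus M_0:v(1)=1\}$.
Suppose that $\sign p\in U$ with $p$ of type (a), and change the sign of $\sign p$ at one coordinate in $J(p)\setminus\{1\}$.
By \eqref{signedorder}, $p$ has non-negative gain at the resulting vertex, which by Claim~\ref{c6} lies in $M$.
So each vertex of $U$ has at least $n-8$ neighbours in $U$.
A non-empty subgraph of the cube with minimum degree $n-8$ has at least $2^{n-8}$ vertices.
Therefore $U=\emptyset$.
If $\nu=1$, this contradicts Claim~\ref{c5}.
If $\nu=2$, the same argument with $-w$ in place of $w$ gives $M=M_0$.
Then $M$ lies in an edge, which again contradicts Claim~\ref{c5}.
\end{proof}

\section{A given point of degree $2^n+2$}\label{example}
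\begin{proof}[Proof of Theorem~\ref{lower}]
Write vectors and functionals as pairs in $\R^{n-1}\times\R$.
The dual unit ball is
\[B^\ast=\{(\psi,\alpha):\norm{\psi}_1+|\alpha|\leq1,\ |\alpha|\leq\tfrac12\}.\]
Let $P$ consist of the $2^n+2$ unit vectors $(v,\eps)$ and $w_\eps=(o,2\eps)$, where $v\in\{\pm1\}^{n-1}$ and $\eps=\pm1$.
If the unit ball is a polytope, then $d(\M^n)$ is at most its number of vertices \cite[Lemma~2]{Swalocal}.
As $B=\conv P$, it remains to show that $P$ is a vertex figure.

Let $\Delta_v=\{\psi:\norm{\psi}_1=\psi(v)=1\}$, and define the following subsets of $B^\ast$:
\[ D_v=\Delta_v\times\{0\},\qquad E_v^\eps=\tfrac12\Delta_v\times\{\tfrac\eps2\},\qquad F^\eps=\{\psi:\norm{\psi}_1\leq\tfrac12\}\times\{\tfrac\eps2\}.\]
Then $\partial w_\eps=F^\eps$ and $\partial(v,\eps)\supseteq D_v\cup E_v^\eps$.
By the Characterization Theorem, the following claim suffices.

\begin{claim}
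For any non-empty $I\subseteq P$, every parenthesization $X$ of $(\partial p)_{p\in I}$ has at least one of the following types, for some $v$ and $\eps$:
\begin{itemize}
\item[$(0)$] $o\in X$;
\item[$(1_\eps)$] $F^\eps\subseteq X$ and $w_\eps\in I$;
\item[$(2_{v,\eps})$] $D_v\cup E_v^\eps\subseteq X$ and $(v,\eps)\in I$;
\item[$(3_v)$] $D_v\subseteq X$ and $(v,1),(v,-1)\in I$;
\item[$(4_{v,\eps})$] $E_v^\eps\subseteq X$ and $w_\eps,(v,\eps)\in I$.
\end{itemize}
\end{claim}
This holds if $|I|=1$.
For the induction step let $X$ and $X'$ have disjoint index sets, and fix a type for each.
We find a type for $X\boxplus X'$.
If one of them has type $(0)$, then $X\boxplus X'$ has the type of the other, so we exclude this case.

Suppose that $X$ has type $(1_\eps)$.
By disjointness, $X'$ is not of type $(1_\eps)$ or $(4_{v,\eps})$.
If $X'$ has type $(1_{-\eps})$, $(2_{v,-\eps})$ or $(4_{v,-\eps})$, then it meets $-F^\eps$, and we obtain type $(0)$.
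If it has type $(2_{v,\eps})$ or $(3_v)$, we obtain type $(4_{v,\eps})$, because $E_v^\eps\subseteq F^\eps+D_v$.

We may now assume that both types are among $(2)$, $(3)$ and $(4)$, with subscripts $v$ and $v'$.
If $v=v'$, disjointness forces both to be $(2)$ or $(4)$, with opposite signs.
Since $D_v\subseteq E_v^1+E_v^{-1}$, we obtain type $(3_v)$.

If $v\neq v'$, there is a $\psi\in\Delta_v$ with $-\psi\in\Delta_{v'}$.
If neither type is $(4)$, then $o\in D_v+D_{v'}$ gives type $(0)$.
So let $X$ have type $(4_{v,\eps})$.
Then $X'$ is not of type $(4_{v',\eps})$.
If $X'$ has type $(2_{v',-\eps})$ or $(4_{v',-\eps})$, then $o\in E_v^\eps+E_{v'}^{-\eps}$ gives type $(0)$.
If it has type $(2_{v',\eps})$ or $(3_{v'})$, then for each $\chi\in\Delta_{v'}$,
\[\bigl(\tfrac12\chi,\tfrac\eps2\bigr)=\bigl(\tfrac12\psi,\tfrac\eps2\bigr)+\bigl(\tfrac12(\chi-\psi),0\bigr)\in E_v^\eps+D_{v'},\]
and we obtain type $(4_{v',\eps})$.
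\end{proof}

\end{document}
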